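\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{{\sf g}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Evans potentials survive a quadratic error in Ohm's law, and no larger one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nachmias and Peres showed that an infinite recurrent network carries a
function that is harmonic off the root and tends to infinity. We extend this
to networks of nonlinear resistors that obey Ohm's law up to an error
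quadratic in the current, and we show that the quadratic order is optimal.
We also prove that the analogous statement for the $p$-Laplacian fails for
every $p\neq2$, on graphs and on complete Riemannian manifolds. This settles
the existence problem for $p$-harmonic Evans potentials in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,c,o)$ be a rooted network: $G=(V,E)$ is a connected, locally finite
graph, $c$ assigns positive conductances to its edges, and $o\in V$. For a
directed edge $e=(x,y)$ write $df(e)=f(x)-f(y)$. A {\bf resistance law}
$\rho$ assigns to each directed edge an increasing homeomorphism $\rho_e$ of
$\R$, with $\rho_e(0)=0$ and $\rho_{(y,x)}(-J)=-\rho_{(x,y)}(J)$. The
{\bf current} $\theta_f$ and the {\bf Laplacian} of $f:V\to\R$ are given by
\[
\rho_e\bigl(\theta_f(e)\bigr)=c_e\,df(e),\qquad
\Delta_\rho f(v)=\sum_{x\sim v}\theta_f(x,v)\,.
\]
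We call $f$ {\bf $\rho$-harmonic} where $\Delta_\rho f=0$. A
{\bf $\rho$-potential of strength $I>0$} is a function $u\ge0$ with $u(o)=0$
and $\Delta_\rho u=I\one_o$. A function {\bf tends to infinity} if all its
sublevel sets are finite.

Ohm's law $\rho_e(J)=J$ gives the usual Laplacian $\Delta$, and the
$\rho$-potentials of strength $1$ are then simply called {\bf potentials}.
Recurrence always refers to the random walk with conductances $c$. We say
that $\rho$ is {\bf nearly Ohmic} if there are $K\ge0$ and $J_0>0$ such that
\begin{equation}\label{eq:ohm}
|\rho_e(J)-J|\le KJ^2\qquad\text{for all directed edges $e$ and all }|J|\le J_0\,.
\end{equation}
Nothing is assumed about large currents, and $\rho_e$ need not be odd. One
example is the Forchheimer law $J+J|J|$ of flow in porous media.

\begin{thm}\label{thm:main}
Let $(G,c,o)$ be an infinite recurrent rooted network with a nearly Ohmic
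law $\rho$. Then for every $I>0$ there is a $\rho$-potential of strength $I$
that tends to infinity. Moreover, if $0<I\le J_0$ and $KI\le 1/6$, then for
every potential $h$ there is a $\rho$-potential $u$ of strength $I$ with
\begin{equation}\label{eq:twosided}
(1-2KI)\,Ih\le u\le(1+2KI)\,Ih\qquad\text{on }V.
\end{equation}
\end{thm}

For Ohm's law, the first assertion is the theorem of Nachmias and Peres
\cite{NP} (see also \cite{NPsurvey}): an infinite recurrent rooted network
has a potential that tends to infinity. We use their theorem in the proof.
The new ingredient is the pointwise bound \eqref{eq:twosided}, whose
constants do not depend on the network.

The order $J^2$ in \eqref{eq:ohm} is the exact threshold. This is so even
for {\bf graphs}, by which we mean networks with unit conductances and the
same odd law on every edge.

\begin{thm}\label{thm:sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with
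$\omega(0)=0$, and let $\rho(J)=J(1+\omega(|J|))$. If $\omega(\tau)=O(\tau)$
as $\tau\downarrow0$, then every infinite recurrent rooted graph has a
$\rho$-potential tending to infinity. Otherwise, there is an infinite
recurrent graph on which no function that is $\rho$-harmonic off a finite
set tends to infinity.
\end{thm}

The law $\rho(J)=\sgn(J)|J|^{1/(p-1)}$ gives the $p$-Laplacian on a graph.
On a Riemannian manifold, a {\bf $p$-harmonic} function is a continuous weak
solution of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, and tending to
infinity means leaving every bounded interval outside a compact set. A graph
or manifold is {\bf $p$-parabolic} if, for each compact set, there are
compactly supported functions that equal $1$ on it and have arbitrarily
small $p$-energy. For $p=2$ this is recurrence.

\begin{thm}\label{thm:p}
Let $p\in(1,\infty)\setminus\{2\}$. Each of the following classes contains a
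$p$-parabolic member on which no function that is $p$-harmonic off a compact
set tends to infinity:
\begin{enumerate}
\item[(a)] infinite graphs of maximal degree $3$;
\item[(b)] complete, connected, noncompact Riemannian manifolds of bounded
geometry, in any given dimension $d\ge2$.
\end{enumerate}
\end{thm}

Harmonic functions that blow up on an ideal boundary go back to Evans
\cite{Evans} for polar sets in Euclidean space, and to Nakai \cite{Nakai}
for parabolic Riemann surfaces. Hansen and Netuka \cite{HN} treated harmonic
spaces with a symmetric Green function, which include parabolic manifolds,
and showed by a ladder-shaped example that symmetry cannot be dropped. In
the nonlinear theory, Kilpel\"ainen \cite{Kil} constructed solutions that
blow up on closed sets of $p$-capacity zero in Euclidean space. Valtorta
\cite{Val} proved that every noncompact $p$-parabolic manifold has a
$p$-\emph{super}harmonic function off a compact set that tends to infinity,
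and Adriani, Fischer and Setti \cite{AFS} did the same for weighted graphs.
Whether this function can be taken $p$-harmonic was raised in \cite{Val} and
studied for rotationally symmetric manifolds in \cite{Val,MV}. Mari and
Pessoa \cite[Section 1.2]{MP} list the problem as open and consider a
positive answer likely. Theorem~\ref{thm:p} shows that the answer is
positive only for $p=2$.

\begin{remark}
The function $u$ that we construct for \eqref{eq:twosided} has currents at
most $I$, so only the restriction of $\rho_e$ to $[-I,I]$ matters. Taking
$\rho(J)=J/\sqrt{1-J^2}$ near $0$, we see that on every infinite recurrent
graph the discrete minimal surface equation
$\sum_{x\sim v}du(x,v)/\sqrt{1+du(x,v)^2}=0$, $v\ne o$, has a solution that
tends to infinity.
\end{remark}

\begin{remark}
Two of our devices have precedents. The functional in the proof of
Lemma~\ref{lem:square} is modeled on the sum of pairwise distances that
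Braverman, Rao, Raz and Yehudayoff \cite{BRRY} use to bound the weight of a
regular branching program. The counterexamples exploit the fact that, in a
nonlinear network, voltages are averaged with different weights from those
with which currents split. A related phenomenon underlies the anomalies of
nonlinear harmonic measure on trees studied by Kaufman, Llorente and Wu
\cite{KLW}.
\end{remark}

\section{Preliminaries}

Sums over $e$ count each edge once. Throughout this section $\rho$ is an
arbitrary resistance law.

\subsection{Finite networks}
The {\bf energy} of $f$ is $\sum_e\int_0^{df(e)}\rho_e^{-1}(c_es)\,ds$. Each
term is strictly convex and superlinear in $df(e)$, and the derivative of
the energy with respect to $f(v)$ is $-\Delta_\rho f(v)$.

\begin{claim}\label{claim:finite}
In a finite rooted network, let $\mu\ge0$ be a measure on $V\setminus\{o\}$
of total mass $I$. There is a function $u_\mu\ge0$ with $u_\mu(o)=0$ and
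$\Delta_\rho u_\mu=I\one_o-\mu$. Furthermore, there is a measure $\nu$ on
paths that end at $o$ and along which $u_\mu$ strictly decreases, such that
the starting point has distribution $\mu$, and the paths using a directed
edge $e$ have total mass $\max(\theta_{u_\mu}(e),0)$. In particular,
$|\theta_{u_\mu}|\le I$.
\end{claim}

\begin{proof}
Minimize the energy minus $\sum_v\mu(v)f(v)$ over functions with $f(o)=0$.
The current of the minimizer flows downhill, so it has no cycles, and its
only sink is $o$. The path decomposition of an acyclic flow gives $\nu$.
A minimum point other than $o$ has no outflow, hence no inflow, so its
neighbors are minimum points too. Thus the minimum is attained at $o$.
\end{proof}

For Ohm's law, the solution with $\mu=\one_z$ is the Green density
$\g(\cdot,z)$ of the walk killed at $o$. It is symmetric, and we write
$\g\mu(z)=\sum_v\mu(v)\g(v,z)$.

\subsection{Functions tending to infinity}

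\begin{claim}\label{claim:strength}
If an infinite rooted network has a $\rho$-potential $u$ of strength $I_0$
that tends to infinity, then it has one of every strength $I>I_0$.
\end{claim}

\begin{proof}
Suppose that $f\ge0$, $f(y)\le C$ and $\Delta_\rho f(y)\le I$. Each term of
$\Delta_\rho f(y)$ is bounded below, and hence also above, which bounds $f$
at the neighbors of $y$. By induction, there are constants $C(v,I)$ such that
\begin{equation}\label{eq:apriori}
f\ge0,\quad f(o)=0,\quad \Delta_\rho f\le I\ \text{on }B_n
\quad\Longrightarrow\quad f(v)\le C(v,I)\ \text{ for }v\in B_{n+1},
\end{equation}
where $B_n$ is the set of vertices at distance less than $n$ from $o$.

For $t\ge0$, let $f_{n,t}$ vanish at $o$, equal $u+t$ off $B_n$, and be
$\rho$-harmonic on $B_n\setminus\{o\}$. It is obtained by minimizing the
energy on the edges that meet $B_n$. The maximum principle gives $f_{n,0}=u$
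and $f_{n,s}\le f_{n,t}\le f_{n,s}+t-s$ for $s<t$. So
$\Delta_\rho f_{n,t}(o)$ is continuous in $t$ and equals $I_0$ at $t=0$. By
\eqref{eq:apriori}, it exceeds $I$ for large $t$. Choose $t_n$ at which it
equals $I$. By \eqref{eq:apriori} again, $f_{n,t_n}$ converges pointwise
along a subsequence. The limit is a $\rho$-potential of strength $I$ that
dominates $u$.
\end{proof}

\begin{claim}\label{claim:bounded}
If $u$ tends to infinity and is $\rho$-harmonic off a finite nonempty set
$F$, then $\theta_u$ is bounded.
\end{claim}

\begin{proof}
For $t\ge\max_Fu$, sum $\Delta_\rho u$ over the finite set $\{u\le t\}$. The
currents on the edges entering this set are positive and add up to
$\sum_F\Delta_\rho u$. All but finitely many of the edges with nonzero
current enter such a set.
\end{proof}

\section{Proof of main theorem}

The theorem reduces to a comparison between nonlinear and linear voltages
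that is uniform over all finite networks.

\begin{lemma}\label{lem:key}
Consider a finite rooted network whose law satisfies \eqref{eq:ohm}. If
$\mu$ has total mass $I\le J_0$ and $3KI<1$, then
\[
|u_\mu(z)-\g\mu(z)|\le\frac{KI}{1-3KI}\,\g\mu(z)\qquad\text{for all }z\in V.
\]
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} given Lemma \ref{lem:key}}]
Let $I\le J_0$ and $KI\le1/6$, and suppose first that the potential $h$
tends to infinity. Let $V_n$ be a ball around $o$ that contains $\{h<n\}$
and all its neighbors. In the finite network induced on $V_n$, the function
$h_n=\min(h,n)$ is superharmonic off $o$. Indeed, at a vertex with $h<n$ we
have $\Delta h_n\le\Delta h=0$, and at any other vertex $h_n$ is maximal.
Thus $h_n=\g\mu_n$ in that network, where $\mu_n=-\Delta h_n\ge0$ on
$V_n\setminus\{o\}$. For large $n$ the measure $\mu_n$ has mass $1$ and
vanishes on any given finite set. By Lemma~\ref{lem:key},
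\[
|u_{I\mu_n}-Ih_n|\le 2KI\cdot Ih_n\qquad\text{on }V_n.
\]
A subsequential pointwise limit of $u_{I\mu_n}$ is therefore a
$\rho$-potential of strength $I$ that satisfies \eqref{eq:twosided}.

By \cite[Theorem 1.1]{NP}, some potential $h_*$ tends to infinity. For a
general potential $h$, apply the above to $(1-\epsilon)h+\epsilon h_*$ and
take a subsequential limit as $\epsilon\to0$. This proves the second
assertion. With $h=h_*$ it gives the first assertion for all small $I$, and
Claim~\ref{claim:strength} gives the remaining strengths.
\end{proof}

\subsection{Preliminary lemmas}
We work in the setting of Lemma~\ref{lem:key}. Write $u=u_\mu$, direct each
edge so that $\theta_e:=\theta_u(e)\ge0$, and put
$\hat\theta_e=\rho_e(\theta_e)=c_e\,du(e)$. Since $\theta_e\le I\le J_0$,
\begin{equation}\label{eq:hat}
|\hat\theta_e-\theta_e|\le K\theta_e^2\,.
\end{equation}
Fix $w\ge0$ with $w(o)=0$ and $\Delta w\le0$ off $o$, where $\Delta$ is the
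\emph{linear} Laplacian, and set $j_e=c_e\,dw(e)$.

For $t>0$ that is not a value of $u$, let $E_t$ be the set of edges
$e=(x,y)$ with $u(x)>t>u(y)$. For such an edge, let
\[
w_e(t)=w(y)+\frac{t-u(y)}{du(e)}\,dw(e)
\]
be the value of $w$ interpolated at height $t$. Finally, let
$\chi_s(a)=\one_{\{a<s\}}+\one_{\{a\le s\}}$.

\begin{lemma}\label{lem:cut}
For every such $t$ and every $s\in\R$,
\[
\sum_{e\in E_t}j_e\,\chi_s(w_e(t))\ \ge\sum_{e\in E_t:\,w_e(t)=s}|j_e|\,.
\]
\end{lemma}

\begin{proof}
Sum the nonnegative quantity $-\chi_s(w(x))\Delta w(x)$ over $\{u>t\}$.
Since $\chi_s$ is nonincreasing, each edge inside this set makes a
nonpositive contribution. Hence
$\sum_{e=(x,y)\in E_t}j_e\chi_s(w(x))\ge0$, and the left side of the lemma
is at least
\[
\sum_{e=(x,y)\in E_t}j_e\bigl[\chi_s(w_e(t))-\chi_s(w(x))\bigr].
\]
The difference $w(x)-w_e(t)$ has the sign of $j_e$, so every term is
nonnegative. If $w_e(t)=s$ and $j_e\ne0$, the bracket equals $\sgn(j_e)$.
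\end{proof}

Although $|dw|$ may have arbitrarily large total variation along the flow,
the next lemma controls this variation once edges are weighted by the
\emph{square} of the current. This is where the order $J^2$ comes from.

\begin{lemma}\label{lem:square}
We have
\[
(1-3KI)\sum_e\theta_e^2\,|dw(e)|\le I\sum_v\mu(v)w(v)\,.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the measure on paths from Claim~\ref{claim:finite}. For a path
$\gamma$, define $W_\gamma:[0,\infty)\to[0,\infty)$ by $W_\gamma(u(v))=w(v)$
for $v\in\gamma$, interpolating linearly, and keeping $W_\gamma$ constant
above the height of the starting point. The function
\[
\Phi(t)=\iint\min\bigl(W_\gamma(t),W_{\gamma'}(t)\bigr)\,d\nu(\gamma)\,d\nu(\gamma')
\]
is continuous and piecewise linear. It satisfies $\Phi(0)=0$, and
$\Phi(t)\le I\sum_v\mu(v)w(v)$ for large $t$.

Outside a finite set of $t$, any two of the functions $W_\gamma$ that agree
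at $t$ also have the same slope there. For such $t$, symmetry in
$\gamma,\gamma'$ gives
\begin{align*}
\Phi'(t)&=\iint W_\gamma'(t)\,\chi_{W_{\gamma'}(t)}(W_\gamma(t))\,d\nu(\gamma)\,d\nu(\gamma')\\
&=\int\sum_{e\in E_t}\frac{\theta_e}{\hat\theta_e}\,j_e\,
\chi_{W_{\gamma'}(t)}(w_e(t))\,d\nu(\gamma')\,.
\end{align*}
The second line holds because the paths through $e\in E_t$ have mass
$\theta_e$ and slope $dw(e)/du(e)=j_e/\hat\theta_e$, while the paths that
start below $t$ have slope $0$.

Replacing $\theta_e/\hat\theta_e$ by $1$ changes the last integral by at most
$2I\sum_{e\in E_t}|\theta_e/\hat\theta_e-1|\,|j_e|$. After this replacement,
apply Lemma~\ref{lem:cut} with $s=W_{\gamma'}(t)$. The paths $\gamma'$ with
$W_{\gamma'}(t)=w_e(t)$ have mass at least $\theta_e$, so
\[
\Phi'(t)\ge\sum_{e\in E_t}\Bigl(\theta_e-2I\Bigl|\frac{\theta_e}{\hat\theta_e}-1\Bigr|\Bigr)|j_e|\,.
\]
An edge $e$ belongs to $E_t$ for a set of $t$ of length $du(e)$, and
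$|j_e|\,du(e)=\hat\theta_e|dw(e)|$. Integrating in $t$ yields
\[
I\sum_v\mu(v)w(v)\ge\sum_e\bigl(\theta_e\hat\theta_e-2I|\theta_e-\hat\theta_e|\bigr)|dw(e)|\,.
\]
By \eqref{eq:hat} and $\theta_e\le I$, the coefficient of $|dw(e)|$ is at
least $(1-3KI)\theta_e^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
We may assume $z\ne o$. Take $w=\g(\cdot,z)$. Summation by parts gives
\[
u(z)=\sum_ec_e\,du(e)\,dw(e)=\sum_e\hat\theta_e\,dw(e),\qquad
\g\mu(z)=\sum_v\mu(v)w(v)=\sum_e\theta_e\,dw(e)\,.
\]
By \eqref{eq:hat}, these differ by at most $K\sum_e\theta_e^2|dw(e)|$, and
Lemma~\ref{lem:square} completes the proof. \qed

\section{Counterexamples on graphs}\label{sec:graphs}

The first half of Theorem~\ref{thm:sharp} is a case of
Theorem~\ref{thm:main}. In this section $\rho$ is one of the following two
laws:
\begin{itemize}
\item[(P)] $\rho(J)=\sgn(J)|J|^\kappa$, where $\kappa=1/(p-1)\ne1$;
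\item[(W)] $\rho(J)=J(1+\omega(|J|))$ as in Theorem~\ref{thm:sharp}, with
$\limsup_{\tau\downarrow0}\omega(\tau)/\tau=\infty$. Here we set $\kappa=1$.
\end{itemize}
In both cases $\rho$ is odd and $\rho(J)\sim J^\kappa$ as $J\downarrow0$.

We build finite graphs with terminals $x,a,b$ that have two properties.
Current fed in at $x$ leaves almost entirely through $a$. Yet when almost no
current is fed in, the voltage at $x$ is close to that at $b$. For Ohm's law,
reversibility makes these requirements incompatible.

A {\bf cascade} is a finite acyclic directed graph with one source $x$ and
two sinks $a,b$, in which every other vertex, and $x$ itself, has one or two
outgoing edges. Each edge $e$ carries positive integers $\ell_e,m_e$. We
require that each sink has a single incoming edge, with $m_e=1$. Put
\[
\sigma_e(J)=\ell_e\,\rho(J/m_e),\qquad r_e=\ell_em_e^{-\kappa},
\]
so that $\sigma_e(J)\sim r_eJ^\kappa$ as $J\downarrow0$. We attach two
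objects to a cascade.

The {\bf ideal flow} $\vartheta^J$ is obtained by injecting $J\in\R$ at $x$
and, at each vertex with two outgoing edges $e,e'$, dividing the incoming
flow so that $\sigma_e(\vartheta^J_e)=\sigma_{e'}(\vartheta^J_{e'})$. It is
uniquely determined, and it is odd and continuous in $J$. Let $B(J)$ be the
amount that reaches $b$.

The {\bf walk} starts at $x$ and chooses outgoing edges with probabilities
proportional to $1/r_e$. Let $q$ be the probability that it ends at $a$.

\begin{lemma}\label{lem:cascade}
For all $I>0$ and $\delta\in(0,1)$ there is a cascade with $q<\delta$ and
$\max_{|J|\le I}|B(J)|<\delta$. In case {\rm(P)} we can arrange that all
$m_e=1$, that $x$ has degree $2$, and that all degrees are at most $3$.
\end{lemma}

Fix integer ranks $k(v)$ that vanish at the sinks and strictly decrease
along edges. The {\bf $N$-th realization} of the cascade is the graph in
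which each edge $e=(v,y)$ is replaced by $m_e$ parallel paths of length
$\ell_eN^{k(v)}$. An {\bf $(N,s)$-state} is a function $u$ on the vertices of
the cascade together with a real function $\theta$ on its edges, such that
inflow equals outflow at every vertex other than $x,a,b$, and
\begin{equation}\label{eq:state}
\bigl|u(v)-u(y)-N^{k(v)}\sigma_e(\theta_e)\bigr|\le s\qquad\text{for every edge }e=(v,y).
\end{equation}
Its {\bf input} is the total outflow from $x$. A function on the $N$-th
realization that is $\rho$-harmonic off $\{x,a,b\}$ gives an $(N,0)$-state.
Positive $s$ will be needed only in Section~\ref{sec:manifolds}.

\begin{lemma}\label{lem:limit}
Fix a cascade. Along a sequence $N\to\infty$, let $(u_N,\theta_N)$ be
$(N,s_N)$-states with inputs $J_N$. Suppose that $\theta_N$, $s_N$ and
$u_N(a)-u_N(b)$ are bounded. Then:
\begin{enumerate}
\item[(i)] $\theta_N-\vartheta^{J_N}\to0$.
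\item[(ii)] If $s_N\to0$ and $N^{k(x)}|J_N|^\kappa\to0$, then
$u_N(x)-q\,u_N(a)-(1-q)\,u_N(b)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Theorems \ref{thm:sharp} and \ref{thm:p}(a) given
Lemmas \ref{lem:cascade} and \ref{lem:limit}}]
Start with a ray $a_0,a_1,\dots$, and set $x_0=a_0$ and $\eta_0=1$. At step
$n\ge1$, let $D_n$ be $\rho(n)$ times the distance from $a_n$ to $x_{n-1}$
in the graph built so far. Choose a cascade with
\begin{equation}\label{eq:choice}
qD_n<2^{-n}\qquad\text{and}\qquad\max_{|J|\le n}|B(J)|<\eta_{n-1}\,.
\end{equation}
Attach its $N_n$-th realization $H_n$ by identifying $a$ with $a_n$ and $b$
with $x_{n-1}$. Name its source $x_n$, and put
$\eta_n=N_n^{-(k(x)+1)/\kappa}$.

By Lemma~\ref{lem:limit} and \eqref{eq:choice}, we can take $N_n\ge2$ so
large that the following holds. Let $u$ be a function on $H_n$ that is
$\rho$-harmonic off the three terminals, whose input and edge currents are
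at most $n$ in absolute value, and which satisfies
$|u(a_n)-u(x_{n-1})|\le D_n$. Then
\begin{itemize}
\item[(V1)] the current from $H_n$ into $x_{n-1}$ has absolute value at most
$\eta_{n-1}$;
\item[(V2)] if the input has absolute value at most $\eta_n$, then
$u(x_n)\le u(x_{n-1})+2^{-n}$.
\end{itemize}
Indeed, counterexamples for arbitrarily large $N_n$ would contradict part (i)
or part (ii) of that lemma, respectively.

Let $G$ be the resulting graph. It is locally finite, and in case (P) its
maximal degree is $3$. The finite set
$F_n=\{a_0,\dots,a_n\}\cup H_1\cup\dots\cup H_n$ has just two boundary
edges, namely $a_na_{n+1}$ and the edge of $H_{n+1}$ at $x_n$. These pairs
are disjoint for different $n$. So $\frac1m\sum_{i=1}^{m}\one_{F_{n+i}}$
equals $1$ on $F_n$ and has $p$-energy $2m^{1-p}$. Thus $G$ is $p$-parabolic
for every $p>1$, and in particular recurrent.

Suppose that $u$ tends to infinity on $G$ and is $\rho$-harmonic off a
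finite set. By Claim~\ref{claim:bounded}, for large $n$ all its currents are
at most $n$, so $|u(a_n)-u(x_{n-1})|\le D_n$. For large $n$, the input of
$H_n$ equals the current from $H_{n+1}$ into $x_n$, which passes through a
single edge. Hence (V1) and (V2) apply for all large $n$. By (V1) for
$H_{n+1}$, the input of $H_n$ is at most $\eta_n$ in absolute value. Then
(V2) gives $u(x_n)\le u(x_{n-1})+2^{-n}$. So $u(x_n)$ is bounded above, a
contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:limit}}
We drop the index $N$ and normalize $u(b)=0$.

(i) Summing \eqref{eq:state} along a directed path from $v$ to a sink gives
$u(v)=O(N^{k(v)})$. If $v$ has outgoing edges $e=(v,y)$ and $e'=(v,y')$, then
\[
\sigma_e(\theta_e)-\sigma_{e'}(\theta_{e'})=N^{-k(v)}\bigl(u(y')-u(y)+O(1)\bigr)=O(1/N)\,.
\]
Hence every subsequential limit of $\theta$ is an ideal flow, and (i)
follows from the continuity of $J\mapsto\vartheta^J$.

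(ii) By (i), we have $\theta\to0$. Let $U=1+\max_v|u(v)|$, and for $e=(v,y)$
put $\xi_e=N^{k(v)}\sgn(\theta_e)|\theta_e|^\kappa/U$. By \eqref{eq:state},
the $\xi_e$ are bounded and
\begin{equation}\label{eq:xi}
r_e\xi_e=\frac{u(v)-u(y)}{U}+o(1)\,.
\end{equation}
Let $v$ be a vertex other than the sinks, and multiply its inflow by
$(N^{k(v)}/U)^{1/\kappa}$. The result tends to $0$. For $v=x$ this follows
from the hypothesis on the input, and for $v\ne x$ it holds because the
incoming edges start at higher ranks. Therefore
$\sum_e\sgn(\xi_e)|\xi_e|^{1/\kappa}\to0$, where the sum is over the edges
leaving $v$. This sum has at most two terms, so $\sum_e\xi_e\to0$ as well.

By \eqref{eq:xi}, the value $u(v)$ is within $o(U)$ of the average of $u$
over one step of the walk from $v$. Induction on the rank gives
$u(v)=q(v)u(a)+o(U)$, where $q(v)$ is the probability that the walk from $v$
ends at $a$. Since $u(a)$ is bounded, this forces $U=O(1)$, and (ii)
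follows. \qed

\subsection{Proof of Lemma \ref{lem:cascade}}
By a {\bf drain} from a set of vertices to a sink we mean a directed path
that visits these vertices in some order and then ends at the sink. Its
edges have $\ell_e=m_e=1$.

\smallskip
\emph{Case} (P). Take a binary tree of depth $T$, directed away from its
root $x$, with all $m_e=1$. Each internal vertex has a short outgoing edge
with $\ell_e=1$ and a long one with $\ell_e=2$. The walk takes the short
edge with probability $2/3$. The ideal flow sends along it the fraction
\[
\beta=\frac{2^{p-1}}{1+2^{p-1}}\ne\frac23\,.
\]
Consider the leaves for which the proportion of short edges on the path from
$x$ is strictly closer to $\beta$ than to $2/3$. Drain these to $a$, and
drain the other leaves to $b$. By the law of large numbers, both $q$ and the
constant $B(J)/J$ tend to $0$ as $T\to\infty$. The degree conditions are
clear.

\smallskip
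\emph{Case} (W). Choose $A\ge1$ with $Ie^{-A/6}<\delta/2$. For a small
$\tau>0$ with $\epsilon:=\omega(\tau)\in(0,1]$, to be fixed below, put
\[
\lambda=1+\epsilon/3,\qquad i_0=\lceil A/\epsilon\rceil,\qquad
L=\lceil3i_0/\delta\rceil,\qquad T=L^2,
\]
and choose an integer $m$ with $\omega(I/m)\le\epsilon/2$. Start from
$x=(i_0,0)$. Give each vertex $(i,t)$ with $i\ge1$ and $t<T$ a down edge to
$(i-1,t+1)$ with $\ell_e=m_e=1$, and an up edge to $(i+1,t+1)$ with
$\ell_e=m_e=m$. Keep only the vertices reachable from $x$. Drain those with
$i=0$ to $b$, and those with $i\ge1$ and $t=T$ to $a$.

All $r_e$ equal $1$, so $q$ is the probability that simple random walk from
$i_0$ avoids $0$ up to time $T$. That walk hits $L$ before $0$ with
probability $i_0/L$, and its mean exit time from $(0,L)$ is at most $i_0L$.
Hence $q\le i_0/L+i_0L/T<\delta$.

Now let $0\le J\le I$. At a vertex $(i,t)$, the ideal flows $y_-,y_+\in[0,I]$
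on the down and up edges satisfy
\[
y_-\bigl(1+\omega(y_-)\bigr)=y_+\bigl(1+\omega(y_+/m)\bigr).
\]
Thus $y_+\ge y_-$ always. If $y_-\ge\tau$, then
$y_+\ge y_-(1+\epsilon)/(1+\epsilon/2)\ge\lambda y_-$. In either case,
$y_--y_+/\lambda\le(\lambda-1)\tau$.

Give weight $\lambda^{-i}$ to flow at position $i$, and keep the weight $1$
for flow that has already reached position $0$. The split at $(i,t)$ changes
the total weight by
\[
\lambda^{-i}(\lambda-1)(y_--y_+/\lambda)\le\lambda^{-i}(\lambda-1)^2\tau\,.
\]
Summing over $i\ge1$ and $0\le t<T$, and using $\lambda\ge e^{\epsilon/6}$,
we get
\[
0\le B(J)\le I\lambda^{-i_0}+T(\lambda-1)\tau\le\frac\delta2+C\,\frac{\tau}{\omega(\tau)}\,,
\]
where $C$ depends only on $A$ and $\delta$, since $T=O(\epsilon^{-2})$. By
(W), we can fix $\tau$ so that the last term is less than $\delta/2$. As $B$
is odd, this finishes the proof. \qed

\section{Counterexamples on manifolds}\label{sec:manifolds}

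We prove Theorem~\ref{thm:p}(b) by thickening the graph of case (P), keeping
the law $\rho$ of that case. Let $S$ be the round $(d-1)$-sphere of volume
$1$. For $j=2,3$, fix a metric on the $d$-sphere with $j$ open balls removed
that is a product with cross-section $S$ near each boundary component.

Replace each vertex $v$ of the ray and of the cascades by a copy $Y_v$ of
the piece with the appropriate number of holes, called a {\bf junction}.
Replace each edge of the ray by the {\bf tube} $S\times[0,1]$, and each
cascade edge $e=(v,y)$ by the tube $S\times[0,\ell_eN^{k(v)}]$. The cascades
and the integers $N=N_n$ are chosen afresh below. For any such choice, the
resulting manifold $M$ is complete and has bounded geometry. It is
$p$-parabolic by the argument used for $G$, with each indicator replaced by
a function that falls linearly across two unit lengths of tube.

\subsection{Preliminary lemmas}
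A {\bf cell} is a junction or a segment $S\times[i,i+1]$, $i\in\mathbb Z$,
of a tube. Let $Q^+$ be the union of a cell $Q$ and the adjacent cells. The
pairs $(Q,Q^+)$ fall into finitely many isometry types. So the local
boundedness estimate and the Harnack inequality \cite[Chapters 3 and 6]{HKM},
together with the Poincar\'e inequality, give a constant $C=C(p,d)$ such
that every $p$-harmonic function $u$ on $Q^+$ satisfies
\begin{equation}\label{eq:local}
(\osc_Qu)^p\le C\int_{Q^+}|\nabla u|^p,\qquad\text{and}\qquad
\sup_Qu\le C\inf_Qu\quad\text{if }u>0\text{ on }Q^+.
\end{equation}

Write $\mathcal A(\xi)=|\xi|^{p-2}\xi$. The {\bf current} of a $p$-harmonic
function $u$ through $S\times[0,L]$ is
$\theta=-\int\mathcal A(\nabla u)\cdot\nabla\zeta$, where $\zeta\in W^{1,p}$
equals $0$ near $S\times\{0\}$ and $1$ near $S\times\{L\}$. By the equation,
$\theta$ does not depend on $\zeta$, it is the same for all subsegments, and
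inflow equals outflow at each junction.

\begin{lemma}\label{lem:tube}
Let $u$ be continuous on $S\times[0,L]$ and $p$-harmonic inside, with
current $\theta$. Then $u(z)-u(z')=L\rho(\theta)$ for some
$z\in S\times\{0\}$ and $z'\in S\times\{L\}$.
\end{lemma}

\begin{proof}
Let $f$ be the affine function of the axial coordinate with end values
$\max_{S\times\{0\}}u+\epsilon$ and $\min_{S\times\{L\}}u-\epsilon$. The
truncation $\zeta$ of $\frac12+(u-f)/\epsilon$ to $[0,1]$ is admissible in
the definition of the current. Monotonicity of $\mathcal A$ gives
$\int(\mathcal A(\nabla u)-\mathcal A(\nabla f))\cdot\nabla\zeta\ge0$, so
$\theta$ is at most the current of $f$. Letting $\epsilon\to0$, we get
$L\rho(\theta)\le\max_{S\times\{0\}}u-\min_{S\times\{L\}}u$. The same bound
for $-u$ gives
$L\rho(\theta)\ge\min_{S\times\{0\}}u-\max_{S\times\{L\}}u$. The lemma
follows because $S\times S$ is connected.
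\end{proof}

\begin{lemma}\label{lem:junction}
Let $R\ge2$ be an integer, and let $u$ be $p$-harmonic on a neighborhood of
a junction $Y$ together with $R$ units of each adjacent tube. Suppose that
$u$ oscillates by at most $n$ on each of these cells, and that
$R|\rho(\theta)|\le n$ for the currents in these tubes. Then
$\osc_Yu\le C'nR^{1/p-1}$, where $C'=C'(p,d)$.
\end{lemma}

\begin{proof}
Fix $z_0\in Y$. Lemma~\ref{lem:tube}, applied to the initial segments of the
tubes, gives $|u-u(z_0)|\le3n$ on the whole region. Let $\zeta$ equal $1$ on
$Y^+$ and fall linearly to $0$ over the next $R-1$ units of each tube.
Testing the equation with $(u-u(z_0))\zeta^p$ yields the Caccioppoli bound
\[
\int_{Y^+}|\nabla u|^p\le p^p\int|u-u(z_0)|^p|\nabla\zeta|^p\le3(3np)^p(R-1)^{1-p}.
\]
Now use \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:osc}
If $u$ is $p$-harmonic off a compact subset of $M$ and tends to infinity,
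then, outside a compact set, its oscillations on cells and its currents are
uniformly bounded.
\end{lemma}

\begin{proof}
Enlarging the compact set $F$ and modifying $u$ on it, we may assume that
$u$ is positive, continuous and in $W^{1,p}_{\rm loc}(M)$. The integral
$I=-\int\mathcal A(\nabla u)\cdot\nabla\zeta$ is the same for all compactly
supported $\zeta\in W^{1,p}$ that equal $1$ near $F$. Taking for $\zeta$ the
truncation of $(t-u)/(t-s)$ to $[0,1]$ gives
\[
\int_{\{s<u<t\}}|\nabla u|^p=I(t-s)\qquad\text{for }t>s>\max_Fu\,.
\]
Thus $\int_{Q^+}|\nabla u|^p\le I\osc_{Q^+}u$ for all but finitely many
cells. By \eqref{eq:local}, there is $C_1$ such that, apart from finitely
many exceptional cells $Q$,
\[
(\osc_Qu)^p\le C_1\max_{Q'\subset Q^+}\osc_{Q'}u\,.
\]
Put $\alpha(Q)=C_1^{-1/(p-1)}\osc_Qu$. Suppose that $\alpha(Q_0)$ exceeds
$1$ and exceeds the values of $\alpha$ on the exceptional cells. Then we can
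find successively adjacent cells $Q_0,Q_1,\dots$ with
$\alpha(Q_{j+1})\ge\alpha(Q_j)^p$, so $\alpha(Q_j)$ grows doubly
exponentially. But the Harnack inequality in \eqref{eq:local} allows only
exponential growth of $\sup_{Q_j}u$. Hence the oscillations are bounded.
Lemma~\ref{lem:tube} with $L=1$ then bounds the currents.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}(b)}
At step $n$, let $D_n$ be $n$ times the number of cells in some chain of
adjacent cells, already built, that begins with $Y_{a_n}$ and ends with
$Y_{x_{n-1}}$. Choose the cascade according to \eqref{eq:choice}, and define
$\eta_n$ from $N=N_n$ as before. We take $N_n$ increasing in $n$, so that the
tube entering $x_n$, which is added at the next step, is longer than $N_n$.

Let $M_n$ consist of the tubes of the $n$-th cascade, its junctions other
than the sinks, and $N$ units of the tube entering $x_n$. Consider a
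function $u$ that is $p$-harmonic near $M_n$, whose cell oscillations and
currents there are at most $n$ in absolute value, and whose values at the
two sink ends differ by at most $D_n$.

We turn $u$ into a state. For a vertex $v$ that is not a sink, set
$u(v)=\max_{Y_v}u$. For a sink, take the value of $u$ at the point $z'$ that
Lemma~\ref{lem:tube} provides for the tube entering it. By that lemma, these
values and the currents form an $(N,s)$-state, with
\[
s=2\max_{v\ne a,b}\osc_{Y_v}u\le2n\,.
\]
So Lemma~\ref{lem:limit}(i) gives (V1) once $N$ is large.

Next take any sequence of such functions, with $N\to\infty$ and inputs at
most $\eta_n=N^{-(k(x)+1)/\kappa}$ in absolute value. By
Lemma~\ref{lem:limit}(i), all their currents tend to $0$. Applying
Lemma~\ref{lem:junction} with $R$ fixed but arbitrarily large shows that
$s\to0$. Thus Lemma~\ref{lem:limit}(ii) applies. We conclude that for large
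$N$, whenever the input is at most $\eta_n$ in absolute value,
\begin{equation}\label{eq:step}
\max_{Y_{x_n}}u\le u(b)+2^{-n}.
\end{equation}
Fix $N_n$ so large that both (V1) and \eqref{eq:step} hold. This completes
the construction of $M$.

Finally, suppose that $u$ is $p$-harmonic off a compact subset of $M$ and
tends to infinity. By Lemma~\ref{lem:osc}, it satisfies the conditions above
on $M_n$ for all large $n$. By (V1) for $M_{n+1}$, the input of $M_n$ is at
most $\eta_n$ in absolute value. Since $u(b)$ is a value of $u$ on
$Y_{x_{n-1}}$, the bound \eqref{eq:step} gives
$\max_{Y_{x_n}}u\le\max_{Y_{x_{n-1}}}u+2^{-n}$ for all large $n$. Hence $u$
is bounded above along a sequence of junctions that leaves every compact
set, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AFS} A.~Adriani, F.~Fischer and A.~G.~Setti,
\emph{Characterizations of $p$-parabolicity on graphs}, arXiv:2507.13696.

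\bibitem{BRRY} M.~Braverman, A.~Rao, R.~Raz and A.~Yehudayoff,
\emph{Pseudorandom generators for regular branching programs},
SIAM J. Comput. 43 (2014), 973--986.

\bibitem{Evans} G.~C.~Evans,
\emph{Potentials and positively infinite singularities of harmonic functions},
Monatsh. Math. Phys. 43 (1936), 419--424.

\bibitem{HN} W.~Hansen and I.~Netuka,
\emph{On the existence of Evans potentials}, Math. Ann. 356 (2013), 1283--1302.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio,
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
Oxford University Press, 1993.

\bibitem{KLW} R.~Kaufman, J.~G.~Llorente and J.-M.~Wu,
\emph{Nonlinear harmonic measures on trees},
Ann. Acad. Sci. Fenn. Math. 28 (2003), 279--302.

\bibitem{Kil} T.~Kilpel\"ainen,
\emph{Singular solutions to $p$-Laplacian type equations},
Ark. Mat. 37 (1999), 275--289.

\bibitem{MP} L.~Mari and L.~F.~Pessoa,
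\emph{Maximum principles at infinity and the Ahlfors--Khas'minskii duality:
an overview}, arXiv:1801.05263.

\bibitem{MV} L.~Mari and D.~Valtorta,
\emph{On the equivalence of stochastic completeness, Liouville and
Khas'minskii condition in linear and nonlinear setting}, arXiv:1106.1352.

\bibitem{NP} A.~Nachmias and Y.~Peres,
\emph{Every recurrent network has a potential tending to infinity},
arXiv:2502.17285.

\bibitem{NPsurvey} A.~Nachmias and Y.~Peres,
\emph{Potentials in recurrent networks: a survey}, arXiv:2507.05793.

\bibitem{Nakai} M.~Nakai,
\emph{On Evans potential}, Proc. Japan Acad. 38 (1962), 624--629.

\bibitem{Val} D.~Valtorta,
\emph{Reverse Khas'minskii condition}, Math. Z. 270 (2012), 165--177.

\end{thebibliography}

\end{document}
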